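\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EL}{\mathcal E_L}

\title[Structured random matrices with a general shift]{The smallest singular value of structured random matrices with a general invertible shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=A\circ X+B$ be an $n\times n$ matrix, where $X$ has independent standardized entries with $4+\eta$ bounded moments, $A$ is any fixed matrix with entries in $[0,1]$, and $B$ is any fixed matrix with $s_n(B)\ge r\sqrt n$ for a fixed $r\in(0,1]$. We prove that $s_n(M)\ge n^{-C/r^2}$ with high probability, where $C$ is an absolute constant. This settles a conjecture of Cook, who treated diagonal $B$ with an exponent of tower type in $1/r$. We show that the order $r^{-2}$ is optimal. For sub-Gaussian entries with bounded densities we allow $r$ to be as small as $n^{-1/2}\log^7n$. This removes the $n^{o(1)}$ loss from the exponent in a theorem of Tikhomirov and extends it from scalar to general shifts. The proofs sort the columns of $M$ by scale, and use an exact factorization to cut the matrix at a range of scales that contains few columns.
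\end{abstract}

\maketitle

\section{Introduction}

We write $f\ll g$ or $f=O(g)$ when $|f|\le Cg$, and list in subscripts any parameters on which $C$ depends. Unless such a dependence is stated, the letters $C$ and $c$ stand for positive absolute constants, which may change from line to line.

\subsection{Background}

Let $s_1(M)\ge\dots\ge s_n(M)$ be the singular values of an $n\times n$ complex matrix $M$. Lower bounds on $s_n(M)$ for a random matrix plus a fixed shift are needed in the smoothed analysis of algorithms \cite{SST} and in the Hermitization approach to the circular law \cite{TV}. When the random part has iid entries, the shift hardly matters: Tao and Vu \cite{TV} proved a polynomial lower bound that holds for every shift of polynomial norm. For centered iid sub-Gaussian matrices, the tail estimate at the correct scale $n^{-1/2}$ is due to Rudelson and Vershynin \cite{RV}.

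\subsection{Matrices with an arbitrary profile}

We study the following model, in which the variances may differ and may vanish.

\begin{definition}[Structured random matrix]\label{def:model}
Let $A=(a_{ij})\in[0,1]^{n\times n}$ and $B\in\C^{n\times n}$ be deterministic, with $n\ge2$. Let $X=(\xi_{ij})$ have independent complex entries of mean zero and variance one. We set
\[
Y=A\circ X=(a_{ij}\xi_{ij}),\qquad M=Y+B,
\]
and call $A$ the \emph{profile} and $B$ the \emph{shift}.
\end{definition}

The matrix $Y$ can be singular for every value of $X$. A statement valid for all profiles therefore needs a hypothesis on $B$, and the case $A=0$ suggests which one.

\begin{question}
If $s_n(B)\ge r\sqrt n$, is $s_n(M)\ge n^{-\beta}$ with high probability, whatever the profile? If so, how does the best exponent $\beta$ depend on $r$?
\end{question}

\subsection{Previous results}

Rudelson and Zeitouni \cite{RZ} and Cook \cite{Cook} bounded $s_n(M)$ under connectivity hypotheses on $A$. For arbitrary profiles, the main theorem of \cite{Cook} answers the first question when the shift is diagonal.

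\begin{theorem}[Diagonal shift \cite{Cook}]\label{thm:cook}
Let $r\in(0,1/2]$, $K_0\ge1$ and $\eta>0$. Suppose that the $\xi_{ij}$ are iid with $\E|\xi_{ij}|^{4+\eta}\le H$, and that $B$ is diagonal with all singular values in $[r\sqrt n,K_0\sqrt n]$. Then for some $\alpha(\eta)>0$ and $\beta(r,\eta,H)>0$,
\[
\pr\big(s_n(M)\le n^{-\beta}\big)\ll_{r,K_0,\eta,H}n^{-\alpha}.
\]
\end{theorem}

Cook's argument yields $\alpha=\min(1,\eta)/9$, or any $\alpha<1/2$ when enough moments are finite. It relies on Szemer\'edi's regularity lemma, and as a result $\beta$ is a tower of twos whose height is exponential in a power of $1/r$. The following is posed in \cite[Section 1.4]{Cook}.

\begin{conjecture}[Cook]\label{conj}
The assumption that $B$ is diagonal can be dropped from Theorem \ref{thm:cook}.
\end{conjecture}

The closest later result that we know of is due to Tikhomirov. It allows much smaller shifts, provided they are scalar and the entries have densities.

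\begin{theorem}[Small scalar shift {\cite[Section 3]{Tik}}]\label{thm:tik}
Fix $\kappa\in(0,1]$ and $K_0\ge1$. Suppose that the $\xi_{ij}$ are uniformly sub-Gaussian, and either are real with uniformly bounded densities or have independent real and imaginary parts with such densities. Let $\max a_{ij}=1$, and let $\sigma$ be the largest Euclidean norm of a row or column of $A$. If $n$ is large and $|z|\ge\max(n^{2\kappa},\sigma/K_0)$, then with probability at least $1-2n^{-2}$,
\[
s_n(Y-z\Id)\ge|z|\exp\big(-n^{1+3\kappa}/|z|^2\big).
\]
\end{theorem}

This bound is not polynomial when $|z|$ is of order $\sqrt n$. In the other direction, \cite{Tik} gives profiles for which $s_n(Y-z\Id)$ is exponentially small in $n/|z|^2$. Bounds of the form $W^{-Cn/W}$ are known for particular band profiles of width $W$; see \cite{JJLO} and the discussion in \cite{Han}. Recently Han and Song \cite{HS} described the eigenvalue distribution for very general profiles with diagonal shifts. Their method estimates $\log|\det M|$ to within $o(n)$, and so bypasses the smallest singular value.

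\subsection{New results}

Our main theorem proves Conjecture \ref{conj} with an explicit exponent.

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r\in(0,1]$ and $\eta,H>0$. Let $M$ be as in Definition \ref{def:model}, with $s_n(B)\ge r\sqrt n$ and $\E|\xi_{ij}|^{4+\eta}\le H$ for all $i,j$. Then
\begin{equation}\label{eq:main}
\pr\big(s_n(M)\le n^{-C/r^2}\big)\ll_{r,\eta,H}n^{-1/2}+n^{-\eta/2}\log^{4+\eta}n.
\end{equation}
If instead the $\xi_{ij}$ are copies of a fixed variable with finite fourth moment, then the left side tends to zero as $n\to\infty$, uniformly in $A$ and $B$.
\end{theorem}

No upper bound on $\|B\|$ is needed, the entries may be discrete, and the exponent does not depend on their laws. For $\eta>1$ the right side of \eqref{eq:main} is $O(n^{-1/2})$. For continuous entries the same exponent persists for far smaller shifts.

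\begin{theorem}[Small general shift]\label{thm:small}
Let $K,\alpha\ge1$, and let $M$ be as in Definition \ref{def:model}. Assume that for all $i,j$ and $t>0$,
\begin{equation}\label{eq:cont}
\E\exp(|\xi_{ij}|^2/K^2)\le2,\qquad\sup_{z\in\C}\pr(|\xi_{ij}-z|\le t)\le Kt.
\end{equation}
There is $C=C(K,\alpha)$ such that if $s_n(B)\ge b$ for some $b\in[\log^7n,\sqrt n]$, then
\[
\pr\big(s_n(M)\le n^{-Cn/b^2}\big)\ll_{K,\alpha}n^{-\alpha}.
\]
\end{theorem}

Thus the factor $n^{3\kappa}$ in Theorem \ref{thm:tik} becomes $O(\log n)$, the condition involving $\sigma$ disappears, and the shift need not be scalar. The next example shows that both of our exponents have the right order, already for scalar shifts.

\begin{proposition}[Optimality]\label{prop:example}
Let $X$ have iid standard real or complex Gaussian entries, and let $\eps\in(0,1]$. There is $C_\eps$ such that for every $b\ge C_\eps$ and every integer $1\le k\le n/((1+\eps)b^2)$, some $A\in\{0,1\}^{n\times n}$ satisfies
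\[
\E\,s_n(A\circ X+b\,\Id)\le C_\eps(C_\eps/b)^{k-1}.
\]
\end{proposition}

For fixed $r<1$, take $b=r\sqrt n$ and $k=\lceil r^{-2}\rceil-1$. By Markov's inequality, $\pr(s_n(M)\le n^{-\beta})\to1$ for every $\beta<(k-1)/2$. Hence the best exponent in the Question satisfies
\begin{equation}\label{eq:beta}
\tfrac12r^{-2}-1\le\beta(r)\le Cr^{-2}.
\end{equation}
Likewise, for $n^\kappa\le b\le\sqrt n/4$ with $\kappa>0$ fixed, the choice $k=\lfloor n/(2b^2)\rfloor$ gives $s_n(M)\le n^{-\kappa n/(5b^2)}$ with probability tending to one. In this range Theorem \ref{thm:small} is sharp up to the constant in the exponent.

\begin{remark}[What remains open]
We do not determine the leading constant in \eqref{eq:beta}. We also do not know whether two moments suffice in Theorem \ref{thm:main}, or whether Theorem \ref{thm:small} holds for discrete entries.
\end{remark}

\subsection{Ideas of the proof}

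\subsubsection*{An exact model}
Suppose that $M$ has a left null vector with support $S$, and that this remains true when any one random entry is perturbed. If $i\in S$ and $a_{ij}>0$, then perturbing the entry $(i,j)$ shows that $e_j$ lies in the span of the rows of $M$ indexed by $S$. That span then contains the rows of $Y$ indexed by $S$, and hence those of $B$. Its dimension is less than $|S|$, so $B$ is singular. Exchange arguments of this kind appear in Geelen's work on matrix completion \cite{Gee}. Our proof is a quantitative version.

\subsubsection*{Levels and gaps}
We replace the null vector by $y=wM^{-1}$, where $w$ is a fixed unit vector. Row $i$ receives a level $\lambda_i\approx|y_i|$, and column $j$ a level $\mu_j\approx\max_ia_{ij}\lambda_i$. Stability under perturbation of one entry becomes the inequality
\begin{equation}\label{eq:idea}
\mu_j|(M^{-1})_{jk}|\le n^{O(1)}\lambda_k.
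\end{equation}
If $\|y\|>n^{C/r^2}$, then some range of levels $(t,tn^{O(1)}]$ below $\|y\|$ contains at most $cr^2n$ columns. The noise in so few columns cannot destroy the invertibility of $B$. For diagonal shifts, facts of this kind are also used in \cite{Cook,Tik}. Our main new tool is the factorization \eqref{eq:factor}. Together with \eqref{eq:idea}, it decouples the columns above the range from those below it, and forces $\|y\|\le tn^{O(1)}$.

\subsubsection*{Sampling the levels}
The columns in this range depend on $X$, and a union bound over all possible sets would cost a factor $\log(1/r)$ in the exponent. We avoid this loss by computing $\mu$ from a small sample of rows. The sample acts as a fingerprint, as in the container method of Kleitman and Winston \cite{KW}.

\subsubsection*{Discrete entries}
For discrete entries \eqref{eq:idea} can fail, because a coordinate of $y$ may be small by accident. We use the randomness of single rows, averaged as in \cite{RV}, to show that the failures essentially form a sparse graph. We then use many columns at once to rule out a large induced matching of failures. It follows that all failures are covered by a few rows and columns, which we treat like the columns in the chosen range.

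\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the standard tools, and Section \ref{sec:gap} the deterministic argument. Section \ref{sec:entries} establishes \eqref{eq:idea} for bounded entries. Theorems \ref{thm:main} and \ref{thm:small} are proved in Sections \ref{sec:main} and \ref{sec:small}, and Proposition \ref{prop:example} in Appendix \ref{app}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean and operator norms. Vectors that multiply a matrix from the left are row vectors. The submatrix of $F$ with rows $I$ and columns $J$ is $F_{I,J}$. For a set of positions $\Omega\subset[n]^2$, the $n\times n$ matrix $Y_\Omega$ agrees with $Y$ on $\Omega$ and is zero elsewhere. In Sections \ref{sec:entries}--\ref{sec:small} we assume, as we may, that $n$ is large in terms of the fixed parameters.

\section{Preliminaries}\label{sec:prelim}

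\subsection{Reduction to a single vector}

Given a deterministic unit row vector $w$, we put $G=M^{-1}$ and $y=wG$ whenever $M$ is invertible. For an integer $L\ge2$, define the event
\[
\EL=\{M\text{ is invertible and }n^L\le\|y\|\le n^{5L}\}.
\]

\begin{lemma}\label{lem:reduce}
Fix the law of $Y$, and let $b\ge2$. Suppose that $\pr(\EL)\le p$ for every $w$ and every shift with $s_n(B)\ge b/2$. Then $\pr(s_n(M)\le n^{-3L})\le p+n^{-L}$ for every shift with $s_n(B)\ge b$.
\end{lemma}

\begin{proof}
Let $\Xi$ have iid entries uniform on the complex unit disc, and let $w$ be uniform on the complex unit sphere, with $Y,\Xi,w$ independent. Put $M'=M+n^{-3L}\Xi$. Since $\|\Xi\|\le n$, the hypothesis applies to $M'$ conditionally on $\Xi$ and $w$.

If $s_n(M')<n^{-5L}$, then some row of $M'$ is within $n^{1/2-5L}$ of the span of the others. A unit normal to that span has a coordinate of modulus at least $n^{-1/2}$. Given all other variables, the corresponding entry of $\Xi$ is thus confined to a disc of radius $n^{1-2L}$. Hence $\pr(s_n(M')<n^{-5L})\le n^{3-4L}$.

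If $s_n(M)\le n^{-3L}$, then $\|M'^{-1}\|\ge n^{3L-2}$. In that case $\|wM'^{-1}\|\ge n^{3L-2}|wu|$ for a unit column vector $u$ determined by $M'$. Since $\pr(|wu|\le t)\le nt^2$, we get $\|wM'^{-1}\|\ge n^L$ except with probability $n^{5-4L}$. The two errors sum to at most $n^{-L}$.
\end{proof}

\subsection{Anti-concentration}

\begin{lemma}\label{lem:LO}
Let $\xi_1,\dots,\xi_n$ be independent and centered, with variance one and $|\xi_j|\le K$. If at least $m\ge1$ of the numbers $c_j\in\C$ satisfy $|c_j|\ge q>0$, then
\[
\sup_{z\in\C}\pr\Big(\Big|\sum_jc_j\xi_j-z\Big|\le q\Big)\ll_Km^{-1/2}.
\]
\end{lemma}

\begin{proof}
For a real variable $\zeta$, let $\mathcal Q(\zeta)$ be the largest probability that it lies in an interval of length $q$. The Kolmogorov--Rogozin inequality \cite{Rog} states that $\mathcal Q(\sum\zeta_j)\ll(\sum(1-\mathcal Q(\zeta_j)))^{-1/2}$ for independent $\zeta_j$. After multiplying the sum by $\sqrt{-1}$ if necessary, $\mathrm{Re}(c_j\xi_j)/|c_j|$ has variance at least $1/2$ for at least $m/2$ of the given indices. A variable with this variance that is bounded by $K$ misses any interval of length one with probability at least $1/(16K^2)$. Now apply the inequality to $\zeta_j=\mathrm{Re}(c_j\xi_j)$.
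\end{proof}

\subsection{Operator norms}

We use two classical results on a matrix $V=(v_{ij})$ with independent complex entries. If the entries are centered, then Lata\l a's theorem \cite{Lat} gives
\begin{equation}\label{eq:latala}
\E\|V\|\ll\max_i\Big(\sum_j\E|v_{ij}|^2\Big)^{1/2}+\max_j\Big(\sum_i\E|v_{ij}|^2\Big)^{1/2}+\Big(\sum_{i,j}\E|v_{ij}|^4\Big)^{1/4}.
\end{equation}
If $|v_{ij}|\le K$, and $\Phi$ is convex and $1$-Lipschitz for the Hilbert--Schmidt norm, then Talagrand's inequality \cite[Theorem 2.1.13]{Tao} gives
\begin{equation}\label{eq:tal}
\pr(|\Phi(V)-\E\Phi(V)|\ge t)\le Ce^{-ct^2/K^2}.
\end{equation}
In part (a) below, the bound on the norm does not involve $K$. This is why the exponent in Theorem \ref{thm:main} is universal.

\begin{lemma}\label{lem:norm}
Let $D$ be a fixed $k\times n$ matrix with $\|D\|\le1$. Let $V$ be an $n\times k$ matrix with independent centered entries of variance at most one, and let $K\ge1$.
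\begin{enumerate}[(a)]
\item If $|v_{ij}|\le K$ and $k\le\theta n$, where $\theta\in(0,1]$ and $n\ge n_0(\theta,K)$, then
\[
\pr(\|DV\|>36\sqrt{\theta n})\le e^{-c\theta n/K^2}.
\]
\item If $\E\exp(|v_{ij}|^2/K^2)\le2$, then $\pr(\|DV\|>C_1K\sqrt x)\le e^{-x}$ for all $x\ge k$, where $C_1\ge1$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $1/4$-net $\mathcal N$ of the unit sphere of $\C^k$ with $|\mathcal N|\le9^{2k}$. Then $\|DV\|\le2\max_{u,v\in\mathcal N}|u^*DVv|$. In case (b), each $u^*DVv$ is sub-Gaussian with constant $O(K)$, and a union bound finishes the proof.

For (a), put $s=\lceil n^{3/4}\rceil$, and call a vector \emph{sparse} if it has norm at most one and at most $s$ nonzero coordinates. For fixed unit vectors $v'\in\C^k$ and $u'\in\C^n$, both $\E\|DVv'\|^2$ and $\E\|u'^*V\|^2$ are at most $k$. Apply \eqref{eq:tal} on $1/2$-nets of the unit spheres of all coordinate subspaces of dimension at most $s$. These nets have $e^{o(n)}$ points in total. So, except with probability $e^{-c\theta n/K^2}$,
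\[
\|DVv'\|\le4\sqrt{\theta n}\quad\text{and}\quad\|u'^*V\|\le4\sqrt{\theta n}\qquad\text{for all sparse }u',v'.
\]
Given $u,v\in\mathcal N$, split off the $s$ largest coordinates to write $D^*u=u'+u''$ and $v=v'+v''$. Here $u',v'$ are sparse and $\|u''\|_\infty,\|v''\|_\infty\le s^{-1/2}$. Then
\[
u^*DVv=u^*DVv'+u'^*Vv''+u''^*Vv''.
\]
The last term is a sum of independent centered variables bounded by $K/s$, of total variance at most one. By Bernstein's inequality, for large $n$ its modulus exceeds $10\sqrt{\theta n}$ with probability at most $4e^{-20\theta n}$. Since $|\mathcal N|^2\le e^{9\theta n}$, a union bound proves (a).
\end{proof}

\begin{lemma}\label{lem:columns}
Let $F$ and $V$ be $n\times n$ matrices, with $F$ invertible and $V$ zero outside the columns in $J$. If $\|(F^{-1}V)_{J,J}\|\le1/2$, then $F+V$ is invertible and
\[
\|(F+V)^{-1}\|\le\|F^{-1}\|\big(1+2\|F^{-1}\|\|V\|\big).
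\]
\end{lemma}

\begin{proof}
If $(F+V)x=z$, then $x=F^{-1}z-F^{-1}Vx_J$, where $x_J$ is the projection of $x$ to the coordinates in $J$. Projecting this identity gives $\|x_J\|\le2\|F^{-1}\|\|z\|$. Substituting back gives the claim.
\end{proof}

\section{Invertibility from a gap in the levels}\label{sec:gap}

\subsection{Levels}

Let $v\in\C^n$ satisfy $\|v\|_\infty\le n^{5L}$. Its \emph{level vector} $\lambda(v)$ is defined by letting $\lambda_i(v)$ be the least element of $\{1,n,\dots,n^{5L}\}$ that is at least $|v_i|$. On $\EL$ we write $\lambda=\lambda(y)$, so that
\begin{equation}\label{eq:levels}
|y_i|\le\lambda_i\le\max(1,n|y_i|).
\end{equation}
A level vector $\lambda$ and a nonempty set $U\subset[n]$ determine the \emph{column levels}
\begin{equation}\label{eq:mu}
\mu^U_j=\max\Big(1,\max_{i\in U}a_{ij}\lambda_i\Big).
\end{equation}
By \eqref{eq:levels},
\begin{equation}\label{eq:witness}
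\mu_j^U>1\quad\Longrightarrow\quad\mu^U_j\le na_{ij}|y_i|\ \text{ for some }i\in U.
\end{equation}

Call $(i,j)$ an \emph{excess position} for $U$ if $a_{ij}\lambda_i>\mu_j^U$. Let $E(\mu,d)$ be the set that contains, in each row, the $\lfloor d\rfloor$ positions with the largest values of $a_{ij}/\mu_j$, with ties broken by index. We record two facts.
\begin{enumerate}
\item[(S1)] If $U$ consists of $h$ independent uniform indices, then the expected number of excess positions is at most $n^2/(h+1)$. Indeed, the last of $h+1$ iid real variables is their strict maximum with probability at most $1/(h+1)$.
\item[(S2)] If row $i$ has at most $d$ excess positions, then they all lie in $E(\mu^U,d)$. Indeed, they are the positions of that row at which $a_{ij}/\mu_j^U>1/\lambda_i$.
\end{enumerate}

\subsection{Perturbing one entry}

Put $f_0=\det M$, and $f_k=(w\operatorname{adj}M)_k$ for $k\in[n]$. Each $f_k$ is an affine function of any one row of $X$. Thus the coefficient $\partial_{ij}f_k$ of $\xi_{ij}$ does not depend on row $i$.

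When $M$ is invertible we have $f_k=y_kf_0$ and $\partial_{ij}y_k=-a_{ij}y_iG_{jk}$. Therefore $y_k\partial_{ij}f_0-\partial_{ij}f_k=a_{ij}y_iG_{jk}f_0$, and for every $q>0$,
\begin{equation}\label{eq:stable}
|\partial_{ij}f_0|\le q|f_0|\ \text{ and }\ |\partial_{ij}f_k|\le q|f_k|\quad\Longrightarrow\quad a_{ij}|y_i||G_{jk}|\le2q|y_k|.
\end{equation}

\subsection{The gap lemma}

The following deterministic statement underlies both theorems.

\begin{lemma}[Gap lemma]\label{lem:gap}
Let $Q\ge n\ge16$ and $t\ge1$. Let $M=M_0+N$ be invertible, with $s_n(M_0)\ge1/Q$. Put $G=M^{-1}$ and $y=wG$, where $\|w\|=1$. Suppose that $\lambda,\mu\in[1,\infty)^n$ and $I,J\subset[n]$ satisfy \eqref{eq:levels} and the following conditions.
\begin{enumerate}[(a)]
\item $N$ vanishes on the rows in $I$, on the columns in $J$, and on every column $j$ with $t<\mu_j\le tQ^{10}$.
\item $|N_{ij}|\le n$ and $\lambda_i|N_{ij}|\le n\mu_j$ for all $i,j$.
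\item $\mu_j|G_{jk}|\le Q\lambda_k$ whenever $j\notin J$, $\mu_j>1$ and $k\notin I$.
\end{enumerate}
Then $\|y\|\le tQ^{10}$.
\end{lemma}

\begin{proof}
By (a) we can write $N=N_-+N_+$, where $N_-$ retains the columns with $\mu_j\le t$ and $N_+$ those with $\mu_j>tQ^{10}$. Multiplying out, we find
\begin{equation}\label{eq:factor}
(\Id-N_+G)\,M\,(\Id-GN_-)=M_0+N_+GN_-=:P.
\end{equation}
If column $j$ of $N_+$ is nonzero and $k\notin I$, then (c) gives
\begin{equation}\label{eq:Gsmall}
|G_{jk}|\le Q^{-9}\lambda_k/t.
\end{equation}
Also, $N_-$ vanishes on the rows in $I$, and $\lambda_k|(N_-)_{kl}|\le nt$ by (b). Each entry of $N_+GN_-$ is therefore at most $n^4Q^{-9}$ in modulus, and $\|N_+GN_-\|\le Q^{-4}$. It follows that $P$ is invertible with $\|P^{-1}\|\le2Q$.

All three factors in \eqref{eq:factor} are then invertible, and $G=(\Id-GN_-)P^{-1}(\Id-N_+G)$. Multiplying by $w$ on the left gives
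\begin{equation}\label{eq:yu}
y=u-uN_+G,\qquad\text{where }u=(w-yN_-)P^{-1}.
\end{equation}
By \eqref{eq:levels} and (b), each coordinate of $yN_-$ is at most $n^2t$ in modulus. Hence
\[
\|u\|\le2Q(1+n^{5/2}t)\le Q^4t,\qquad\|uN_+\|_1\le n^2\|u\|_1\le n^{5/2}Q^4t.
\]
For $k\notin I$, we combine \eqref{eq:yu}, \eqref{eq:Gsmall} and \eqref{eq:levels} to get
\[
|y_k|\le Q^4t+n^{5/2}Q^{-5}\lambda_k\le Q^4t+n^{-5/2}(1+n|y_k|).
\]
Thus $|y_k|\le2Q^4t$ for all $k\notin I$. These are the only coordinates that enter $yN$, so $\|yN\|\le2n^{5/2}Q^4t$. Finally, $yM_0=w-yN$, and so $\|y\|\le Q(1+2n^{5/2}Q^4t)\le tQ^{10}$.
\end{proof}

\section{Entrywise bounds on the inverse: Bounded entries}\label{sec:entries}

In this section $|\xi_{ij}|\le K$ for all $i,j$, while $A$, $B$ and $w$ are arbitrary. Our goal is to verify hypothesis (c) of Lemma \ref{lem:gap}.

\begin{proposition}\label{prop:structure}
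Fix $L\ge2$ and $\delta\in(0,1)$, and put $h=\lceil4\delta^{-2}\rceil$. On $\EL$, outside an event of probability $O_{K,L,\delta}(n^{-1/2})$, there are sets $U,I,J\subset[n]$ with $1\le|U|\le h$ and $|I|,|J|\le4\delta n$ such that:
\begin{enumerate}[(1)]
\item each row $i\notin I$ has at most $\delta n$ excess positions for $U$;
\item $\mu^U_j|G_{jk}|\le n^4\lambda_k$ whenever $j\notin J$, $\mu_j^U>1$ and $k\notin I$.
\end{enumerate}
\end{proposition}

Throughout the section we set
\[
\eps=\delta/(4h),\qquad s=\lceil n^{1/8}\rceil,\qquad\rho=\lceil n^{6/7}\rceil.
\]
Note that $\rho s=o(n)$.

\subsection{One row: the failures are sparse}

\begin{lemma}\label{lem:forms}
Let $\xi=(\xi_1,\dots,\xi_n)$ be as in Lemma \ref{lem:LO}, and let $g_k=z_k+\sum_jc_{jk}\xi_j$, for $k\in[n]$, be fixed affine forms. Except with probability $O_{K,\eps}(n^{-1/2})$, there are sets $I,J\subset[n]$ of size at most $\eps n$ such that
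\begin{equation}\label{eq:forms}
\#\{j\notin J:|c_{jk}|>n^2|g_k|\}<s\qquad\text{for all }k\notin I.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\lfloor\eps n/8\rfloor\ge s$. Draw $k_1,\dots,k_8$ uniformly from $[n]$, independently of each other and of $\xi$. Starting from $W_0=\varnothing$, form $W_l$ by adding to $W_{l-1}$ the $m$ indices $j\notin W_{l-1}$ with the largest values of $|c_{jk_l}|$. Let $p_l$ and $q_l$ be the $s$th and the $m$th largest of these values. None of these objects depends on $\xi$. Consider the event
\[
\mathcal H=\{|g_{k_l}|<n^{-2}p_l\text{ for }l=1,\dots,8\}.
\]

First fix a value of $\xi$ for which the conclusion fails. Since $|W_{l-1}|\le\eps n$, more than $\eps n$ indices $k$ violate the inequality in \eqref{eq:forms} with $J=W_{l-1}$. The $l$th condition in $\mathcal H$ says exactly that $k_l$ is one of them. Thus $\pr(\mathcal H\mid\xi)\ge\eps^8$, and it suffices to prove that $\pr(\mathcal H)\ll_{K,\eps}n^{-1/2}$.

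Now fix $k_1,\dots,k_8$ instead. We may assume that every $p_l$ is positive. If $q_l\ge n^{-2}p_l$ for some $l$, then $\mathcal H$ implies $|g_{k_l}|\le q_l$. This has probability $O_K(m^{-1/2})$ by Lemma \ref{lem:LO}.

Otherwise, let $g'_l$ be obtained from $g_{k_l}$ by deleting the terms with $j\notin W_l$. Then $|g_l'-g_{k_l}|\le Knq_l\le Kp_l/n$, so $\mathcal H$ implies $|g'_l|\le p_l$ for every $l$. The form $g_l'$ involves only variables indexed by $W_l$, and it has at least $s$ coefficients of modulus at least $p_l$ outside $W_{l-1}$. By Lemma \ref{lem:LO}, the probability that $|g'_l|\le p_l$, given $(\xi_j)_{j\in W_{l-1}}$, is $O_K(s^{-1/2})$. The product of these eight bounds is $O_K(n^{-1/2})$.
\end{proof}

When $M$ is invertible, call row $i$ \emph{good} if there are sets $I_i,J_i\subset[n]$ of size at most $2\eps n$ such that
\begin{equation}\label{eq:good}
\#\{j\notin J_i:a_{ij}|y_i||G_{jk}|>2n^2|y_k|\}<s\qquad\text{for all }k\notin I_i.
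\end{equation}

\begin{lemma}\label{lem:good}
The probability that $M$ is invertible and more than $\eps n$ rows are not good is $O_{K,\eps}(n^{-1/2})$.
\end{lemma}

\begin{proof}
Fix $i$ and condition on the other rows. If more than $\eps n$ indices $j$ satisfy $|\partial_{ij}f_0|>n^2|f_0|$, then $|f_0|$ is less than the $\lceil\eps n\rceil$th largest of the numbers $|\partial_{ij}f_0|$. By Lemma \ref{lem:LO} this has probability $O_{K,\eps}(n^{-1/2})$. Apply Lemma \ref{lem:forms} to $f_1,\dots,f_n$, and add these indices $j$ to the resulting set $J$. By \eqref{eq:stable}, the probability that $M$ is invertible and row $i$ is not good is $O_{K,\eps}(n^{-1/2})$. Now sum over $i$ and use Markov's inequality.
\end{proof}

\subsection{Many columns: no large induced matching}

For a level vector $\lambda$, let $\widehat\mu_j=\widehat\mu_j(\lambda)$ be the $\lceil\eps n\rceil$th largest of the numbers $a_{1j}\lambda_1,\dots,a_{nj}\lambda_n$.

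\begin{lemma}\label{lem:matching}
The following event has probability at most $e^{-\rho}$. The event $\EL$ holds, and there are distinct indices $j_1,\dots,j_\rho$, indices $k_1,\dots,k_\rho$, and numbers $1<\nu_l\le\widehat\mu_{j_l}$, such that
\begin{equation}\label{eq:dominant}
\nu_l|G_{j_lk_l}|>n^4\lambda_{k_l}\quad\text{for all }l,\qquad\nu_{l'}|G_{j_{l'}k_l}|\le2n^3\lambda_{k_l}\quad\text{for all }l'\ne l.
\end{equation}
\end{lemma}

\begin{proof}
We use the sign-pattern bound of Warren and Pollack--Roy \cite[Theorem 6.2.1]{Mat}. It states that $N$ real polynomials of degree at most $D$ in $d$ variables, where $N\ge d\ge2$, take at most $(50DN/d)^d$ sign patterns in $\{-,0,+\}^N$.

Fix a set $W$ of $\rho$ columns and condition on the other columns of $M$. We may assume that they are linearly independent, since otherwise $\EL$ fails. The set
\[
\mathcal V=\{v\in\C^n:(vM)_j=w_j\text{ for all }j\notin W\}
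\]
is then a fixed affine space of real dimension $2\rho$. The vector $\lambda(v)$ is determined by the signs of the $(5L+1)n$ quadratic polynomials $|v_i|^2-n^{2l}$, where $i\in[n]$ and $0\le l\le5L$. So at most $(CLn/\rho)^{2\rho}$ level vectors occur on $\mathcal V$. Choose one representative in $\mathcal V$ for each of them.

Suppose that the event in the lemma occurs with $\{j_1,\dots,j_\rho\}=W$. Then $y\in\mathcal V$. Let $v$ be the representative with $\lambda(v)=\lambda(y)$, and define $\theta_l$ by $(vM-w)_{j_l}=\theta_l\nu_l$. We have
\[
v_k-y_k=\big((vM-w)G\big)_k=\sum_{l=1}^\rho\theta_l\nu_lG_{j_lk}.
\]
Choose $l$ with $|\theta_l|$ maximal and take $k=k_l$. By \eqref{eq:dominant},
\[
2\lambda_k\ge|v_k-y_k|\ge|\theta_l|(n^4-2n^3\rho)\lambda_k.
\]
Hence $\max_l|\theta_l|\le1/n$. We conclude that some representative $v$ satisfies
\begin{equation}\label{eq:rep}
\widehat\mu_j(\lambda(v))>1\quad\text{and}\quad|(vM)_j-w_j|\le\widehat\mu_j(\lambda(v))/n\qquad\text{for all }j\in W.
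\end{equation}

Now fix a representative $v$. If $\widehat\mu_j(\lambda(v))>1$, then at least $\eps n$ indices $i$ satisfy $a_{ij}|v_i|\ge\widehat\mu_j(\lambda(v))/n$. By Lemma \ref{lem:LO} and the independence of the columns in $W$, \eqref{eq:rep} has probability at most $(C_{K,\eps}n^{-1/2})^\rho$. Summing over $v$ and $W$ gives the bound
\[
\Big(\frac{en}\rho\Big)^\rho\Big(\frac{CLn}\rho\Big)^{2\rho}\big(C_{K,\eps}n^{-1/2}\big)^\rho\le\big(C_{K,L,\eps}\,n^{3/7-1/2}\big)^\rho\le e^{-\rho}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:structure}}

Fix an outcome in $\EL$ that lies outside the events of Lemmas \ref{lem:good} and \ref{lem:matching}. Let $U$ consist of $h$ independent uniform indices. Each of the following statements fails with probability at most $1/4$:
\begin{itemize}
\item every row in $U$ is good;
\item there are at most $\delta^2n^2$ excess positions for $U$;
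\item at most $\delta n$ columns $j$ satisfy $\max_{i\in U}a_{ij}\lambda_i>\widehat\mu_j$.
\end{itemize}
For the first, this is because $h\eps\le1/4$. For the second, use (S1) and Markov's inequality. For the third, a given column has the stated property with probability at most $h\eps=\delta/4$, and Markov's inequality applies again. Fix a set $U$ satisfying all three statements, and write $\mu=\mu^U$.

Let $I^0$ consist of $\bigcup_{i\in U}I_i$ and the rows with more than $\delta n$ excess positions. Let $J^0$ consist of $\bigcup_{i\in U}J_i$ and the columns in the third statement. Both sets have size at most $2\delta n$.

Form a bipartite graph with vertex classes $\{j\notin J^0:\mu_j>1\}$ and $\{k\notin I^0\}$, joining $j$ to $k$ when $\mu_j|G_{jk}|>2n^3\lambda_k$. Call an edge \emph{strong} if $\mu_j|G_{jk}|>n^4\lambda_k$. By \eqref{eq:witness}, every edge satisfies $a_{ij}|y_i||G_{jk}|>2n^2|y_k|$ for some $i\in U$. So by \eqref{eq:good}, every vertex $k$ has degree at most $hs$. Delete the vertices $j$ of degree greater than $hs/\delta$; there are at most $\delta n$ of them.

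In the remaining graph, take a maximal family of strong edges that forms an induced matching. Every vertex $j$ satisfies $1<\mu_j\le\widehat\mu_j$. Since the event of Lemma \ref{lem:matching} does not occur, the family has fewer than $\rho$ edges. Delete its vertices and all their neighbors. This removes $O(\rho hs/\delta)=o(n)$ vertices, and by maximality no strong edge survives. Adding all deleted vertices to $I^0$ and $J^0$, according to their class, gives the required sets $I$ and $J$.\qed

\section{Invertibility under a general shift: Proof of the main theorem}\label{sec:main}

\subsection{Noise on a thin set of positions}

The next lemma supplies the matrix $M_0$ for Lemma \ref{lem:gap}. Put $c_0=144^{-2}$.

\begin{lemma}\label{lem:thin}
Suppose that $|\xi_{ij}|\le K$ and $s_n(B)\ge r\sqrt n$, where $r\in(0,1]$. There is $\gamma=\gamma(r,K)>0$ such that the following holds for large $n$. Let $I,J\subset[n]$ and $E\subset[n]^2$ be fixed, with $|I|\le\gamma n$ and $|J|\le c_0r^2n$. Assume that $E$ has at most $\gamma n$ positions in each row, and in each column outside $J$. Then
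\[
\pr\big(s_n(B+Y_\Omega)<1\big)\le e^{-\gamma n},\qquad\text{where }\Omega=E\cup(I\times[n])\cup([n]\times J).
\]
\end{lemma}

\begin{proof}
Partition $\Omega$ into $\Omega_1=E\cap(I^c\times J^c)$, $\Omega_2=[n]\times J$ and $\Omega_3=I\times J^c$. The matrices $Y_{\Omega_l}$ are independent. Put $F_0=B$ and $F_l=F_{l-1}+Y_{\Omega_l}$. Each estimate below fails with probability $O(e^{-cr^4n/K^2})$. To begin with, Lemma \ref{lem:norm}(a) gives $\|Y_{\Omega_2}\|,\|Y_{\Omega_3}\|\le36\sqrt n$.

By \eqref{eq:latala}, $\E\|Y_{\Omega_1}\|\ll(K^2\gamma)^{1/4}\sqrt n$, which is at most $r\sqrt n/4$ when $\gamma$ is small. By \eqref{eq:tal} we then have $\|Y_{\Omega_1}\|\le r\sqrt n/2$, and so $\|F_1^{-1}\|\le2/(r\sqrt n)$.

Condition on $F_1$, and apply Lemma \ref{lem:norm}(a) with $\theta=c_0r^2$ and $D$ a multiple of $(F_1^{-1})_{J,[n]}$. We obtain $\|(F_1^{-1}Y_{\Omega_2})_{J,J}\|\le72\sqrt{c_0}=1/2$. Lemma \ref{lem:columns} now gives $\|F_2^{-1}\|\le290/(r^2\sqrt n)$.

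Finally, condition on $F_2$ and repeat this step for the transposed matrices, with $I$ in place of $J$ and $\theta=(r^2/(72\cdot290))^2$. This is allowed if $\gamma\le\theta$. It gives $\|F_3^{-1}\|\ll r^{-4}n^{-1/2}$, which is at most one for large $n$. Decreasing $\gamma$ if necessary gives the stated probability.
\end{proof}

\subsection{Bounded entries}

\begin{proposition}\label{prop:bounded}
If $|\xi_{ij}|\le K$ and $s_n(B)\ge r\sqrt n$, where $r\in(0,1]$, then
\[
\pr\big(s_n(M)\le n^{-C/r^2}\big)\ll_{r,K}n^{-1/2}
\]
for an absolute constant $C$.
\end{proposition}

\begin{proof}
Put $Q=n^4$, $R=\lceil2/(c_0r^2)\rceil$ and $L=40R+1$. We show that $\pr(\EL)\ll_{r,K}n^{-1/2}$ for every $w$. The proposition then follows from Lemma \ref{lem:reduce}, on applying this bound with $r/2$ in place of $r$.

Take $\gamma$ from Lemma \ref{lem:thin}. Choose $\delta=\delta(r,K)$ so small that $5\sqrt\delta\le\min(\gamma,1/R)$, and that there are at most $e^{\gamma n/2}$ pairs of sets $I,J\subset[n]$ of size at most $4\delta n$. Let $h=\lceil4\delta^{-2}\rceil$.

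\smallskip\noindent\emph{Step 1: a deterministic family of thin sets.}
As $\lambda$ ranges over all level vectors and $U$ over all sets with $1\le|U|\le h$, formula \eqref{eq:mu} produces at most $((5L+1)n)^h$ vectors $\mu$. For each of them, the pigeonhole principle gives $t_\mu\in\{1,Q^{10},\dots,Q^{10(R-1)}\}$ such that
\[
T_\mu=\{j:t_\mu<\mu_j\le t_\mu Q^{10}\}
\]
has at most $n/R$ elements. Let $E_\mu=E(\mu,\delta n)$, and let $J_\mu$ be the set of columns containing more than $\sqrt\delta n$ positions of $E_\mu$. Then $|J_\mu|\le\sqrt\delta n$. For sets $I,J$ of size at most $4\delta n$, define
\[
\Omega(\mu,I,J)=E_\mu\cup(I\times[n])\cup\big([n]\times(J\cup J_\mu\cup T_\mu)\big).
\]
Since $|J\cup J_\mu\cup T_\mu|\le2n/R\le c_0r^2n$, Lemma \ref{lem:thin} applies to each of these sets. By a union bound, except with probability $e^{-\gamma n/3}$,
\begin{equation}\label{eq:allthin}
s_n(B+Y_{\Omega(\mu,I,J)})\ge1\qquad\text{for all }\mu,I,J.
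\end{equation}

\smallskip\noindent\emph{Step 2: applying the gap lemma.}
Suppose that $\EL$ and \eqref{eq:allthin} hold, and that $U,I,J$ satisfy the conclusions of Proposition \ref{prop:structure}. Put
\[
\mu=\mu^U,\qquad\Omega=\Omega(\mu,I,J),\qquad M_0=B+Y_\Omega,\qquad N=Y-Y_\Omega.
\]
Hypothesis (a) of Lemma \ref{lem:gap} holds with $t=t_\mu$ by construction. By conclusion (1) and (S2), every excess position lies in $\Omega$. Hence $\lambda_i|N_{ij}|\le K\mu_j$ and $|N_{ij}|\le K$, which gives (b). Hypothesis (c) is conclusion (2). The lemma yields $\|y\|\le Q^{10R}<n^L$, contradicting $\EL$. Therefore $\pr(\EL)\le e^{-\gamma n/3}+O_{r,K}(n^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since Proposition \ref{prop:bounded} allows every profile and every well-invertible shift, we can move the large entries of $X$ into the shift. For a large constant $K$, let $m_{ij}$ and $\sigma_{ij}^2$ be the mean and variance of $\xi_{ij}$ conditioned on $|\xi_{ij}|\le K$. Define $Z=(\zeta_{ij})$ by
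\[
\zeta_{ij}=\xi_{ij}\mathbf 1_{|\xi_{ij}|>K}+m_{ij}\mathbf 1_{|\xi_{ij}|\le K}.
\]
These variables are independent and centered. Under either moment hypothesis, $\E|\zeta_{ij}|^4\to0$ and $\sigma_{ij}\to1$ uniformly as $K\to\infty$. By \eqref{eq:latala}, we can fix $K$, depending only on $r$ and the moment hypothesis, so that $\sigma_{ij}\in[1/2,2]$ and $\E\|A\circ Z\|\le r\sqrt n/8$.

Let $1\le\tau\le\sqrt n/K$, and let $\mathcal T$ be the event that $|\xi_{ij}|\le\sqrt n/\tau$ for all $i,j$. Assume that $\pr(\mathcal T)\ge1/2$. Conditionally on $\mathcal T$, the $\zeta_{ij}$ are independent and bounded by $\sqrt n/\tau$, and $\|A\circ Z\|$ has mean at most $r\sqrt n/4$. By \eqref{eq:tal},
\begin{equation}\label{eq:tail}
\pr(\|A\circ Z\|>r\sqrt n/2)\le\pr(\mathcal T^c)+Ce^{-cr^2\tau^2}.
\end{equation}
Under the first hypothesis we take $\tau=\log n$. By Markov's inequality, the right side of \eqref{eq:tail} is then $O_{r,\eta,H}(n^{-\eta/2}\log^{4+\eta}n)$. Under the second hypothesis, $\pr(\mathcal T^c)\to0$ for each fixed $\tau$. So the right side tends to zero if $\tau\to\infty$ slowly enough.

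Now condition on all the variables $\xi_{ij}\mathbf 1_{|\xi_{ij}|>K}$, which determine $Z$. Suppose that $\|A\circ Z\|\le r\sqrt n/2$. We have $M/2=A'\circ X'+B'$, where
\[
a'_{ij}=\tfrac12a_{ij}\sigma_{ij}\mathbf 1_{|\xi_{ij}|\le K},\qquad\xi'_{ij}=\frac{\xi_{ij}-m_{ij}}{\sigma_{ij}},\qquad B'=\tfrac12(B+A\circ Z).
\]
At positions with $|\xi_{ij}|>K$ we have $a'_{ij}=0$, and there we replace $\xi'_{ij}$ by an independent random sign. Under the conditional law this is a matrix as in Definition \ref{def:model}, with $|\xi'_{ij}|\le4K$ and $s_n(B')\ge r\sqrt n/4$. Proposition \ref{prop:bounded} and \eqref{eq:tail} complete the proof.\qed

\section{Invertibility under a small shift: Proof of Theorem \ref{thm:small}}\label{sec:small}

Under \eqref{eq:cont}, the inequality \eqref{eq:idea} holds with no exceptions, so Section \ref{sec:entries} is not needed. On the other hand, a small shift cannot absorb many exceptional rows or columns. We therefore need a more careful sampling of the levels.

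\begin{lemma}\label{lem:containers}
Let $n$ be large and $2\le L\le n^2$. For each profile $A$ there is a family $\mathcal C$ of at most $e^{n/2}$ pairs $(\mu,E)$, with $\mu\in[1,\infty)^n$ and $E\subset[n]^2$, that has the following properties.
\begin{enumerate}[(1)]
\item Each $E$ has at most $\log^4n$ positions in every row and at most $\log^6n$ in every column.
\item For every level vector $\lambda$, some $(\mu,E)\in\mathcal C$ satisfies $\mu_j\le\mu_j^{[n]}$ for all $j$, and $a_{ij}\lambda_i\le\mu_j$ for all $(i,j)\notin E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=\log^{-2}n$ and fix $\lambda$. By (S1), some set of at most $\lceil pn\rceil$ rows leaves at most $n/p$ excess positions. Add to this set all rows with more than $p^{-2}$ excess positions; there are at most $pn$ of them. Enlarging the set creates no new excess positions, and rows in the set have none. We obtain $U$ with $|U|\le3pn$ for which every row has at most $p^{-2}$ excess positions. By (S2), they all lie in $E_0=E(\mu^U,p^{-2})$.

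Let $W$ be the set of columns containing more than $p^{-3}$ positions of $E_0$, so that $|W|\le pn$. Put $\mu_j=\mu_j^{[n]}$ for $j\in W$ and $\mu_j=\mu_j^U$ otherwise. Let $E=E_0\setminus([n]\times W)$. This pair satisfies (1) and (2).

It remains to count the pairs that arise as $\lambda$ varies. The data $(i,\lambda_i)_{i\in U}$ determine $\mu^U$, $E_0$ and $W$. One further pair $(i,\lambda_i)$ for each $j\in W$ then determines $\mu$. So there are at most $((5L+1)n)^{4pn}\le e^{n/2}$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We may take $\alpha$ to be an integer. Suppose that $s_n(B)\ge b$ with $\frac12\log^7n\le b\le\sqrt n$. With $C_1$ as in Lemma \ref{lem:norm}(b), set
\[
Q=n^{\alpha+5},\qquad R=2\lceil(4C_1K)^2n/b^2\rceil,\qquad L=10(\alpha+5)R+1.
\]
Then $\alpha\le L\ll_{K,\alpha}n/b^2$. By Lemma \ref{lem:reduce}, it suffices to show that $\pr(\EL)\ll_{K,\alpha}n^{-\alpha}$ for every $w$.

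Put $q=n^{\alpha+3}$. Conditioning on all entries except $\xi_{ij}$ and using \eqref{eq:cont}, we get $\pr(|\partial_{ij}f_k|>q|f_k|)\le K/q$. Hence, except with probability $O_{K,\alpha}(n^{-\alpha})$,
\begin{equation}\label{eq:contgood}
|\partial_{ij}f_k|\le q|f_k|\quad\text{and}\quad|\xi_{ij}|\le\log n\qquad\text{for all }i,j\in[n],\ 0\le k\le n.
\end{equation}
On this event, the Schur test and Lemma \ref{lem:containers}(1) give $\|Y_E\|\le\log^6n\le b/2$ for every $(\mu,E)\in\mathcal C$.

Next fix $(\mu,E)\in\mathcal C$, and condition only on a value of $Y_E$ with $\|Y_E\|\le b/2$. The matrix $F=B+Y_E$ satisfies $\|F^{-1}\|\le2/b$. For $l\in[R]$, let
\[
T_l=\{j:Q^{10(l-1)}<\mu_j\le Q^{10l}\},\qquad V_l=Y_{([n]\times T_l)\setminus E}.
\]
The matrices $V_l$ are independent of each other and of $F$. At least $R/2$ of the sets $T_l$ have size at most $x=2n/R$, and $C_1K\sqrt x\le b/4$. For each such $l$, Lemma \ref{lem:norm}(b) shows that
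\begin{equation}\label{eq:window}
\|(F^{-1}V_l)_{T_l,T_l}\|\le1/2
\end{equation}
except with probability $e^{-x}$. (The condition is vacuous if $T_l$ is empty.) So the probability that \eqref{eq:window} fails for every $l$ is at most $e^{-xR/2}=e^{-n}$. By a union bound, except with probability $e^{-n/2}$, every pair in $\mathcal C$ with $\|Y_E\|\le b/2$ has an index $l$ satisfying \eqref{eq:window}.

Suppose that this last event, \eqref{eq:contgood} and $\EL$ all hold. Take the pair $(\mu,E)$ that Lemma \ref{lem:containers} provides for $\lambda=\lambda(y)$, and an index $l$ satisfying \eqref{eq:window}. Put $M_0=F+V_l$ and $N=M-M_0$. Since $\|V_l\|\le n\log n$, Lemma \ref{lem:columns} gives $s_n(M_0)\ge1/Q$.

We apply Lemma \ref{lem:gap} with $I=J=\varnothing$ and $t=Q^{10(l-1)}$. Hypothesis (a) holds by construction. Hypothesis (b) follows from Lemma \ref{lem:containers}(2) and \eqref{eq:contgood}. If $\mu_j>1$, then \eqref{eq:witness} and \eqref{eq:stable} give
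\[
\mu_j|G_{jk}|\le\mu_j^{[n]}|G_{jk}|\le2nq|y_k|\le Q\lambda_k,
\]
which is (c). Hence $\|y\|\le Q^{10R}<n^L$, contradicting $\EL$.
\end{proof}

\appendix

\section{Optimality of the exponents}\label{app}

Here we prove Proposition \ref{prop:example}. Like the example in \cite[Section 3]{Tik}, ours is block bidiagonal. The difference is that the diagonal blocks also carry noise, so that each block gains a factor of order $b$ rather than a constant.

Let $M_d=X_d+b\,\Id$, where $X_d$ is a $d\times d$ standard Gaussian matrix. Put $u_d=\E\|M_d^{-1}e_1\|^{-1}$. The law of $M_d$ is invariant under orthogonal conjugation in the real case, and under unitary conjugation in the complex case. So for $d\ge3$ and an independent standard Gaussian vector $g$,
\begin{equation}\label{eq:rot}
\E\|M_d^{-1}g\|^{-1}=u_d\,\E\|g\|^{-1}\le u_d/\sqrt{d-2}.
\end{equation}

Let $M_{d-1}$ be the lower right corner of $M_d$, and let $g'$ be the first column of $X_d$ without its first entry. The vector $x=(1,-M_{d-1}^{-1}g')$ is independent of the first row, and
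\[
M_dx=\Big(b+\sum_j\xi_{1j}x_j\Big)e_1.
\]
Therefore $u_d\le1+b\,\E\|x\|^{-1}$. Using first $\|x\|\ge1$ and then \eqref{eq:rot}, we obtain for $d\ge4$
\[
u_d\le1+b,\qquad u_d\le1+\frac{b}{\sqrt{d-3}}\,u_{d-1}.
\]
Now take $d=\lfloor(1+\eps)b^2\rfloor$ and $\theta=(1+\eps/2)^{-1/2}$. Starting from $d$, the second inequality can be iterated at least $\eps b^2/2-5$ times with coefficient at most $\theta$. For $b$ large in terms of $\eps$, this gives
\[
u_d\le(1-\theta)^{-1}+(1+b)\theta^{\eps b^2/2-5}\ll_\eps1.
\]

Split the first $kd\le n$ indices into $k$ blocks of size $d$. Let $A$ equal one on the blocks $(l,l)$ and $(l,l-1)$, and zero elsewhere. The diagonal blocks $M^{(1)},\dots,M^{(k)}$ of $M$ are independent copies of $M_d$. The subdiagonal blocks $X^{(2)},\dots,X^{(k)}$ are independent copies of $X_d$. Define
\[
x^{(1)}=(M^{(1)})^{-1}e_1,\qquad x^{(l)}=-(M^{(l)})^{-1}X^{(l)}x^{(l-1)}\quad(2\le l\le k).
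\]
Then $M$ maps $(x^{(1)},\dots,x^{(k)},0)$ to $e_1$, so $s_n(M)\le\|x^{(k)}\|^{-1}$. Given the earlier blocks, $X^{(l)}x^{(l-1)}$ has the law of $\|x^{(l-1)}\|g$ and is independent of $M^{(l)}$. Applying \eqref{eq:rot} $k-1$ times, we conclude that
\[
\E\,s_n(M)\le u_d\big(u_d/\sqrt{d-2}\big)^{k-1}\le C_\eps(C_\eps/b)^{k-1}.
\]
This proves the proposition.\qed

\end{document}
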